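\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\fa}{{\mathfrak a}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title[Gorenstein algebras of odd socle degree]{Minimal resolution of relatively compressed Gorenstein algebras of odd socle degree}
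\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Migliore, Mir\'o-Roig and Nagel found the minimal free resolution of a Gorenstein algebra of even socle degree that is relatively compressed with respect to a general complete intersection. For odd socle degree $2t+1$ they obtained bounds. We find the generic resolution in odd socle degree, in any number $n$ of variables, for every complete intersection of codimension at most $n-3$, once $t$ exceeds an explicit bound depending only on $n$. We also treat codimension $n-2$ when one of the degrees is large. Apart from Koszul syzygies and their duals there is at most one pair of ghost terms, and it is forced by parity.

For compressed algebras the bound on $t$ is linear in $n$. This proves Boij's conjecture on their Betti numbers, with the necessary parity correction, in that range. As applications we prove Musta\c t\v a's Minimal Resolution Conjecture for large sets of points on general complete intersections of dimension at least two, and we resolve new ideals of $n+1$ general forms.
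\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic different from $2$, and let $R=k[x_0,\dots,x_m]$ be the polynomial ring in $n=m+1\ge3$ variables. Let $\fa=(G_1,\dots,G_r)$ be a complete intersection of type $\underline d=(d_1,\dots,d_r)$, where $2\le d_1\le\dots\le d_r$ and $r=0$ is allowed. Put $B=R/\fa$. Each nonzero linear form $\phi$ on $B_s$ defines an Artinian Gorenstein algebra $A_\phi=B/\{b\mid\phi((bB)_s)=0\}$ of socle degree $s$, and all graded Gorenstein Artinian quotients of $B$ arise in this way.

\begin{definition}
A {\em general Gorenstein algebra of type $(\underline d;s)$} is an algebra $A_\phi$ for which $(G_1,\dots,G_r,\phi)$ lies in a suitable dense open subset of its irreducible parameter space.
\end{definition}

In the cases considered here its Hilbert function is $\min\{h_B(j),h_B(s-j)\}$, the largest possible. So it is {\em relatively compressed} with respect to $\fa$ in the sense of \cite{MMN}, and {\em compressed} if $r=0$. As in \cite{MMN}, we always assume $d_r\le s/2$.

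For even $s$ the graded Betti numbers are given by the main theorem of Migliore, Mir\'o-Roig and Nagel (\cite{MMN}, Theorem 3.5). For $s=2t+1$ the Hilbert function no longer determines them. Theorem 3.9 of \cite{MMN} leaves undetermined a number of ``ghost terms,'' that is, equal summands in consecutive free modules. For $r=0$, Boij conjectured that a general algebra has none when $n\ge4$ (\cite{boij}, Conjecture 3.13). Kunte \cite{kunte} showed that the symmetry of the resolution forces exceptions in the middle. To our knowledge, the infinite families with $r\le n-2$ for which the generic resolution was known are the following:
\begin{itemize}
\item $n=3$ (\cite{boij}, \cite{MM});
\item $r=0$ and $t=1$ in characteristic zero, by Voisin's theorem on canonical curves \cite{voisin};
\item $r=0$, $n$ even and $t\gg0$ (\cite{MM}, Proposition 3.13);
\item $n=4$ and $\underline d=(2)$ (\cite{MMN}, Proposition 3.14).
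\end{itemize}
In addition, Boij, De Negri, De Stefani and Rossi \cite{BDDR} determined the first free module for $r=0$ and all $t$. For $r\le n-2$, Proposition 3.18 of \cite{MMN} is conditional on the Minimal Resolution Conjecture for points on complete intersections. Special ideals with $r=n$ are studied in \cite{dannetun} and \cite{quadrics}.

We assume that $\delta=n-1-r$, the dimension of the variety defined by $\fa$, is positive, and we put
\begin{equation}\label{T}
T=\binom{t+\delta-2}{t}\ \text{ if }\delta\ge3,\qquad T=t\ \text{ if }\delta=2,\qquad T=d_r\ \text{ if }\delta=1.
\end{equation}
Our main result, Theorem \ref{main}, gives the precise resolution whenever $T\ge64^n$. For even $n$ it is enough that $T\ge n2^n$. Thus for each $n$ it covers all but finitely many types $(\underline d;2t+1)$ with $r\le n-3$. For $r=0$ it covers all $t$ above a constant multiple of $n$. It does not cover all $t\ge1$, which is what one would like; see Remark \ref{open}.

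In Section \ref{sec-cycles} we bound the dimension of a space of Koszul cycles in terms of its rank at a general point. This is an effective form of the stability of the bundles $\Omega^p_{\PP^m}$ on a general complete intersection. In Section \ref{sec-points} we combine it with the stationarity argument of \AA dlandsvik \cite{adlandsvik}, Nenashev \cite{nenashev}, and Blomenhofer and Casarotti \cite{BC}, to count the conditions imposed by general points up to a bounded error.

In Section \ref{sec-Gor} we prove the main theorem. Away from the middle of the resolution the bounded error is harmless, and we use a set of points, as in \cite{MM} and \cite{MMN}. In the middle one needs the exact rank of a square matrix. There we specialize points to a divisor, as in the Horace method (\cite{HS}, \cite{AH}), and show that the block of the matrix which is left over can be prescribed arbitrarily. Section \ref{sec-App} contains the applications.

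\section{Koszul cycles on a general complete intersection}\label{sec-cycles}

\begin{notation}
Let $V=R_1$, and write $y_i$ for $x_i$ regarded as an element of $\bigwedge V$. Let $X\subset\PP^m$ be a nonempty complete intersection of type $\underline d$, with coordinate ring $B$ and Hilbert function $h_X$. In the Koszul complex $(\bigwedge V\otimes B,\partial)$ we denote by
\[
E^p_u(X)\subset Z^p_u(X)\subset{\textstyle\bigwedge^p}V\otimes B_u
\]
the boundaries and the cycles. For $0\le p\le m$ we put
\[
\rho_p=\binom mp,\qquad \mu^p_u(X)=\dim Z^p_u(X)/\rho_p .
\]
We omit $X$ or $p$ when they are clear. For a point $P$, let $V_P$ be the space of linear forms vanishing at $P$. These are the fibers of the bundle $M=\Omega_{\PP^m}(1)$. The value at $P$ of a cycle $\omega\in Z^p_u$ lies in $\bigwedge^pV_P$, which has dimension $\rho_p$. For a subspace $W\subset Z^p_u$ we put $\rk W=\max_{P\in X}\dim W(P)$.
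\end{notation}

The dimensions of $E^p_u$ and $Z^p_u$ depend only on the type, and
\begin{equation}\label{homology}
\sum_u\dim Z^p_u/E^p_u=\binom rp\le\rho_p .
\end{equation}
Suppose that $x_0$ is a nonzerodivisor on $B$. Put $\bar B=B/(x_0)$ and $\bar V=\langle y_1,\dots,y_m\rangle$, and let $\bar E^p_u\subset\bar Z^p_u$ be the boundaries and cycles in $\bigwedge^p\bar V\otimes\bar B_u$. An element $\omega_1+y_0\wedge\omega_0$ is a cycle exactly when $\partial\omega_1=-x_0\omega_0$. Hence dropping the terms with $y_0$ identifies $Z^p_u$ and $E^p_u$ with the preimages of $\bar Z^p_u$ and $\bar E^p_u$ in $\bigwedge^p\bar V\otimes B_u$. In particular
\begin{equation}\label{bounds}
h_X(u-1)\le\dim E^p_u/\rho_p\le\mu^p_u=h_X(u-1)+\dim\bar Z^p_u/\rho_p\le h_X(u).
\end{equation}

In the next two lemmas $\bar B=k[x_1,\dots,x_m]/(x_1^{d_1},\dots,x_m^{d_m})$, where $d_i=\infty$ for $i>r$. Let $\Pi$ be the set of exponents $a$ with $0\le a_i<d_i$, and put
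\[
\nu_u=\max_i\#\{a\in\Pi\mid |a|=u,\ 0<a_i<d_i-1\}.
\]

\begin{lemma}\label{slack}
For $1\le p\le m$ we have $\dim\bar E^{p-1}_u/\rho_{p-1}-\dim\bar Z^p_u/\rho_p\ge\nu_u/m$. Hence $\mu^{p-1}_u-\mu^p_u\ge\nu_u/m$.
\end{lemma}

\begin{proof}
Renumber the variables so that the maximum defining $\nu_u$ is attained at $i=1$. A monomial $x^ay_I$ has multidegree $\alpha=a+\sum_{i\in I}{\bf e}_i$. Call an index $i$ {\em free} if $0<\alpha_i<d_i$. In multidegree $\alpha$ the Koszul complex is the augmented chain complex of the simplex on the free indices. So $\dim\bar E^p_u$ is the number of pairs $(a,I)$, with $|a|=u$ and $|I|=p$, which have a free index and whose smallest free index is not in $I$. To count $\bar Z^p_u$ we add the pairs with no free index.

Suppose that $(a,I)$ is counted for $\bar Z^p_u$ and that $i\in I$. Then $(a,I\setminus i)$ is counted for $\bar E^{p-1}_u$. This is clear if some free index is smaller than $i$. Otherwise $i$ is not free, so $a_i=d_i-1>0$, and $i$ is the smallest free index of $(a,I\setminus i)$.

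Moreover, if $0<a_1<d_1-1$, $1\notin J$ and $|J|=p-1$, then $(a,J)$ is counted for $\bar E^{p-1}_u$, while $(a,J\cup1)$ is not counted for $\bar Z^p_u$. Counting triples $(a,J,i)$ with $i\notin J$, we get
\[
(m-p+1)\dim\bar E^{p-1}_u\ge p\dim\bar Z^p_u+\tbinom{m-1}{p-1}\nu_u .
\]
Divide by $(m-p+1)\rho_{p-1}=p\rho_p=m\binom{m-1}{p-1}$, and use (\ref{bounds}).
\end{proof}

\begin{lemma}\label{average}
Assume that all $d_i$ are finite, and let the product of the symmetric groups of the sets $\{0,\dots,d_i-1\}$ act on $\Pi$. Let $U_a\subset\bigwedge^p\bar V$, $a\in\Pi$, be subspaces of average dimension $\lambda\rho_p$. Let $H$ be one of $0$, $\bar E^p_u$, $\bar Z^p_u$, $\bigwedge^p\bar V\otimes\bar B_u$. Then the average, over all $\pi$ in this group, of
\[
\dim\Big(H\cap\bigoplus_{|a|=u}U_{\pi a}\,x^a\Big)
\]
is at most $\lambda\dim H$.
\end{lemma}

\begin{proof}
This is clear if $H$ is zero or the whole space, which includes the case $m=0$. We use induction on $m$. Put $d=d_m$, and let $V'$ and $B'$ be the analogues of $\bar V$ and $\bar B$ for the first $m-1$ variables. An element
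\[
\sum_{j=0}^{d-1}x_m^j(\beta_j+y_m\wedge\alpha_j)
\]
is a cycle if and only if $\beta_0$ and $\alpha_{d-1}$ are cycles and $\alpha_{j-1}=-\partial\beta_j$ for $1\le j\le d-1$. It is a boundary if and only if, in addition, $\beta_0$ and $\alpha_{d-1}$ are boundaries.

Filter $H$ either by the lowest or by the highest power of $x_m$ that occurs. In both cases the graded pieces have the form $H'_j\oplus y_m\wedge H''_j$, where $H'_j$ and $H''_j$ are spaces to which the induction hypothesis applies. Put $g'=\sum\dim H'_j$, $g''=\sum\dim H''_j$, $\rho'=\binom{m-1}p$ and $\rho''=\binom{m-1}{p-1}$.
\begin{itemize}
\item For the lowest power, $H'_j$ consists of cycles and $H''_j$ contains all boundaries, both with coefficients in $B'_{u-j}$. So $\rho''g'\le\rho'g''$ by Lemma \ref{slack}.
\item For the highest power, $H'_j=\bigwedge^pV'\otimes B'_{u-j}$ for $j\ge1$, and $H''_j=0$ for $j<d-1$. Since $d\ge2$, we get $\rho''g'\ge\rho'g''$.
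\end{itemize}

Let $U'_a=U_a\cap\bigwedge^pV'$, and let $U''_a$ be the projection of $U_a$ to $\bigwedge^{p-1}V'$. Write their average dimensions as $\lambda'\rho'$ and $\lambda''\rho''$, so that $\lambda\rho_p=\lambda'\rho'+\lambda''\rho''$. For either filtration, the dimension in the statement is at most
\[
\sum_j\Big[\dim\Big(H'_j\cap\bigoplus U'_{\pi(a',j)}x^{a'}\Big)+\dim\Big(H''_j\cap\bigoplus U''_{\pi(a',j)}x^{a'}\Big)\Big].
\]
Average over the first $m-1$ permutations, using induction, and then over the last one. The result is at most
\[
\lambda'g'+\lambda''g''=\lambda\dim H+(\lambda'-\lambda'')(\rho''g'-\rho'g'')/\rho_p .
\]
For one of the two filtrations the last term is not positive.
\end{proof}

\begin{proposition}\label{hall}
Fix $p$ and $u$. If $X$ is general, then $\dim W\le\mu^p_u\rk W$ for every subspace $W\subset Z^p_u(X)$.
\end{proposition}

\begin{proof}
The spaces $Z^p_u$ form a vector bundle over the space of regular sequences of type $\underline d$. The universal complete intersection is flat, hence open, over this space. So the condition $\rk W\le s$ is closed in each Grassmann bundle. These bundles are proper, so the assertion is an open condition on $X$, and it is enough to give one example.

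For $i>r$ choose a finite $d_i>u+1$. Choose sets $S_i\subset k$ with $|S_i|=d_i$, and let $X$ be defined by the forms $\prod_{c\in S_i}(x_i-cx_0)$, $i\le r$. It contains the complete intersection $S_1\times\dots\times S_m$ in the chart $x_0=1$, and the two have the same space $Z^p_u$.

Enumerate each $S_i$ as $c_{i,0},c_{i,1},\dots$. For $a\in\Pi$ put $P_a=(c_{i,a_i})_i$ and $N_a=\prod_i\prod_{j<a_i}(x_i-c_{i,j})$. The $N_a$ with $|a|\le u$ form a basis of $B_u$. We have $N_a(P_a)\ne0$, and $N_a(P_b)=0$ unless $b_i\ge a_i$ for all $i$. Expand $\omega\in W$ in this basis, after dropping the terms with $y_0$. If the coefficients of all $N_b$ with $|b|<|a|$ vanish, then the coefficient of $N_a$ lies in $W(P_a)$. Therefore
\[
\dim W\le h_X(u-1)\rk W+\dim\Big(\bar Z^p_u\cap\bigoplus_{|a|=u}W(P_a)\,x^a\Big).
\]
Now average over all enumerations, and apply Lemma \ref{average} and (\ref{bounds}).
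\end{proof}

We will need a strict form of this inequality. It rests on a standard shifting argument.

\begin{lemma}\label{shift}
Let $\dim U=m$, and let $F\subset\bigwedge^pU$ have dimension $s$, with $0<s<\rho_p$. Then $\dim(F\cap\ell\wedge\bigwedge^{p-1}U)\le(ps-1)/m$ for general $\ell\in U$.
\end{lemma}

\begin{proof}
By semicontinuity we may replace $F$ by a Borel-fixed point in the closure of its orbit. Then $F$ is spanned by the monomials indexed by a family of $p$-subsets of $\{1,\dots,m\}$, and the family is closed under replacing an element by a smaller one. Let $s_i$ be the number of members containing $i$. Then $s_1\ge\dots\ge s_m$ and $\sum s_i=ps$. If all $s_i$ were equal, the family would be invariant under all transpositions, so $s$ would be $0$ or $\rho_p$. Hence $ms_m\le ps-1$. Take for $\ell$ the last basis vector.
\end{proof}

Let $Y$ be a general complete intersection of positive dimension. It is smooth and irreducible. Let $K$ be its function field, and let $\cE$ be the $\rho_p$-dimensional $K$-vector space of rational sections of $\bigwedge^pM|_Y$. Dividing by $x_0^u$, we regard $Z^p_u(Y)$ as a $k$-subspace of $\cE$. Proposition \ref{hall} says that
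\begin{equation}\label{hall2}
\dim(Z^p_u\cap\cF)\le\mu^p_u\dim_K\cF\qquad\text{for every $K$-subspace }\cF\subset\cE .
\end{equation}
If $N$ is a finite-dimensional $k$-vector space, we call a $K$-subspace of $\cE\otimes_kN$ {\em constant} if it equals $\cE\otimes N'$ for some $k$-subspace $N'\subset N$.

\begin{proposition}\label{gap}
Let $1\le p\le m-1$, $\rho=\rho_p$, $\tau=13m^2\rho^6$ and $u=t+1$. Let $Y\subset\PP^m$ be a general complete intersection such that either
\begin{itemize}
\item[(i)] $\dim Y\ge2$ and $\binom{t+\dim Y-1}{t}\ge\tau$, or
\item[(ii)] $Y$ is a curve, one of its equations has degree $e\ge\tau+3$, and $t\ge\tau$.
\end{itemize}
Then for every $N$ and every non-constant $K$-subspace $\cF\subset\cE\otimes N$,
\[
\dim\big((E^p_u\otimes N)\cap\cF\big)\le\mu^p_u\dim_K\cF-12\rho^6 .
\]
\end{proposition}

\begin{proof}
{\em Step 1: the case $N=k$.} Let $s=\dim_K\cF$, so that $0<s<\rho$, and put $W_v=Z^p_v\cap\cF$. Let $\ell$ be a general linear form. The section $Y'\subset\PP^{m-1}$ of $Y$ by $\ell=0$ is a general complete intersection, with ring $B'$. Put $V'=V/\ell$.

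The kernel of $W_v\to\bigwedge^pV\otimes B'_v$ is $\ell W_{v-1}$. Because of the exact sequence
\[
0\to\ell\wedge{\textstyle\bigwedge^{p-1}}V'\to{\textstyle\bigwedge^p}V\to{\textstyle\bigwedge^p}V'\to0,
\]
the image has a subspace contained in $Z^{p-1}_v(Y')$, with quotient contained in $Z^p_v(Y')$. The ranks of these two spaces are at most $s''$ and $s-s''$, where $s''$ is the dimension of $\cF_P\cap\ell\wedge\bigwedge^{p-1}V_P$ for a general pair $(P,\ell)$ with $\ell\in V_P$. Here we use that such pairs form an irreducible variety. Thus for general $\ell$ a general point of $Y'$, or every point if $Y'$ is finite, gives a general pair.

By Lemma \ref{shift}, $s''\le(ps-1)/m$. So Proposition \ref{hall} and Lemma \ref{slack}, applied to $Y'$, give
\begin{align*}
\dim W_v-\dim W_{v-1}&\le(s-s'')\mu^p_v(Y')+s''\mu^{p-1}_v(Y')\\
&\le\frac s\rho\big(\dim Z^p_v(Y')+\dim Z^{p-1}_v(Y')\big)-\frac{\nu_v(Y')}{m^2}.
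\end{align*}
Boundaries lift from $Y'$ to $Y$, so
\[
\dim Z^p_v(Y)-\dim Z^p_{v-1}(Y)\ge\dim E^p_v(Y')+\dim E^{p-1}_v(Y').
\]
By (\ref{homology}), replacing cycles by boundaries on $Y'$ changes the sum over all $v$ by at most $\binom{m-1}p+\binom{m-1}{p-1}=\rho$.

Finally, $\sum_{v\le u}\nu_v(Y')\ge\tau$. In case (i), count the monomials in the $\dim Y-1$ variables with $d_i=\infty$ that are divisible by the first of them. In case (ii), count the powers of the variable with $d_i=e$. Summing over $v\le u$ we obtain
\[
\dim W_u\le s\mu^p_u+s-\tau/m^2\le s\mu^p_u-12\rho^6 .
\]

{\em Step 2: every endomorphism $\psi$ of the bundle $\bigwedge^pM|_Y$ is a scalar.} Suppose first that $p\ge2$, or that $Y$ lies on no quadric. Then the global sections of $\bigwedge^pM(1)|_Y$ are $Z^p_1=E^p_1\cong\bigwedge^{p+1}V$, and they generate this bundle. So $\psi$ acts on $\bigwedge^{p+1}V$, preserving the subspace $\bigwedge^{p+1}V_P$ of sections vanishing at $P$, for each $P\in Y$. Hence it preserves the line $\bigwedge^{p+1}(V_{P_1}\cap\dots\cap V_{P_{m-p}})$ for all linearly independent points $P_i\in Y$. These lines form an irreducible family, so the eigenvalue is the same on all of them. They span $\bigwedge^{p+1}V$, so $\psi$ is a scalar. In the remaining case $p=1$ and $m\ge3$, and we apply the same argument to the adjoint of $\psi$ on $\bigwedge^{m-1}M$.

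{\em Step 3: if $\psi\in\operatorname{End}_K\cE$ is not in $k$, then $\{\omega\in E^p_u\mid\psi\omega\in E^p_u\}$ has codimension at least $\tau$ in $E^p_u$.} By Step 2 there is $\omega_0\in E^p_1$ such that some coordinate of $\psi\omega_0$ is a rational section of $\cO_Y(1)$ with a nonzero polar divisor $\Delta$. If $g$ is a form of degree $t$ and $\psi(g\omega_0)$ is regular, then $g$ vanishes on the scheme $\Delta$. So the codimension is at least $h_\Delta(t)$.

In case (i), $h_\Delta(t)\ge\binom{t+\dim Y-1}t\ge\tau$. In case (ii), the canonical bundle of $Y$ is $\cO_Y(c)$ with $c\ge e-3\ge\tau$. If $\deg\Delta\le c$, then $\Delta$ imposes independent conditions on forms of degree $c-1$. Riemann--Roch then gives $H^0(\cO_Y(1)(\Delta))=H^0(\cO_Y(1))$, a contradiction. Thus $h_\Delta(t)\ge\min\{t+1,\deg\Delta\}\ge\tau$.

{\em Step 4: the general case.} Choose a basis of $N$ and filter $\cE\otimes N=\cE^{\dim N}$ by the first nonzero coordinate. Let $\cF_j\subset\cE$ be the graded pieces of $\cF$. The dimension to be estimated is at most $\sum_j\dim(E^p_u\cap\cF_j)$. If some $\cF_j$ is neither $0$ nor $\cE$, we conclude by Step 1 and (\ref{hall2}).

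Otherwise let $J=\{j\mid\cF_j=\cE\}$. Then $\cF$ projects isomorphically onto $\cE^J$, so it is the graph of a matrix $(\psi_{ij})$ of endomorphisms of $\cE$. Since $\cF$ is not constant, some $\psi_{ij}$ is not in $k$. By Step 3, the image of $(E^p_u\otimes N)\cap\cF$ in $(E^p_u)^J$ has codimension at least $\tau$.
\end{proof}

\section{Conditions imposed by general points}\label{sec-points}

For a space $W$ of sections of a bundle, $W(-\Gamma)$ denotes the subspace vanishing on a finite set $\Gamma$. We say that $\Gamma$ is {\em independent on $W$} if $W$ maps onto the direct sum of the fibers at the points of $\Gamma$. The next lemma adapts the stationarity lemma of \cite{adlandsvik}, \cite{nenashev} and \cite{BC}. Inequalities such as (\ref{hall2}) take the place of the group action used in \cite{BC}.

\begin{lemma}\label{stat}
Let $K$ be the function field of an irreducible variety, and let $W\subset K^l$ be a finite-dimensional $k$-subspace. Let $\Gamma$ consist of $s$ general points, and let $c$ be a real number.
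\begin{itemize}
\item[(a)] If $\dim(W\cap\cF)\le c\dim_K\cF$ for all $K$-subspaces $\cF$, and $s\ge c+l$, then $W(-\Gamma)=0$.
\item[(b)] If $\dim W/(W\cap\cF)\ge c\codim_K\cF$ for all $K$-subspaces $\cF$, and $s\le c-l$, then $W(-\Gamma)$ spans $K^l$. Hence $s+1$ general points are independent on $W$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W_j$ be the subspace vanishing at $j$ general points, and put $w_j=\dim_KKW_j=\dim W_j-\dim W_{j+1}$. The sequence $w_j$ is non-increasing.

Suppose that $w_j=w_{j+1}$. Then for general $P_1,\dots,P_{j+1}$ the spaces $W(-P_1-\dots-P_j)$ and $W(-P_2-\dots-P_{j+1})$ have the same $K$-span, namely that of their intersection. Exchanging the points one at a time, we see that $\cF=KW_j$ does not depend on the general points. Put $W'=W\cap\cF$. Then $W'_j=W_j$ spans $\cF$, so each of the $j$ points imposes exactly $w_j$ conditions on $W'$. Hence
\[
\dim W'=jw_j+\dim W_j\qquad\text{and}\qquad\dim W/W'\le j(l-w_j).
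\]

In (a), if $w_s>0$, then two consecutive terms among $w_{s-l},\dots,w_s$ are equal. This gives $j\ge c$ with $\dim W'>jw_j$, a contradiction. In (b), if $w_s<l$, then two consecutive terms among $w_s,\dots,w_{s+l}$ are equal. This gives $j<c$ with $w_j<l$, again a contradiction.
\end{proof}

\begin{corollary}\label{window}
Let $X$ be a general complete intersection of positive dimension, let $E^p_u\subset H\subset Z^p_u$, and put $\rho=\rho_p$. Let $\Gamma\subset X$ consist of $s$ general points.
\begin{itemize}
\item[(a)] If $s\ge\mu^p_u+\rho$, then $H(-\Gamma)=0$.
\item[(b)] If $s\le\mu^p_u-2\rho$, then $\Gamma$ is independent on $H$ and $\rk H(-\Gamma)=\rho$. This applies in particular if $\dim H-\rho s\ge2\rho^2$.
\end{itemize}
\end{corollary}

\begin{proof}
By (\ref{hall2}) and (\ref{homology}), Lemma \ref{stat} applies with $c=\mu^p_u$ in (a), and with $c=\mu^p_u-\rho$ in (b).
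\end{proof}

We now set up the specialization which will remove the error in this corollary.

\begin{notation}\label{horace}
Assume that $d_r\le t$, $\delta\ge1$ and $T\ge64^n$. Fix $p$ with $1\le p\le m-1$, and put $u=t+1$, $\rho=\rho_p$ and $\tau=13m^2\rho^6$. Since $\rho\le2^m/\sqrt m$, we have $T\ge2\tau+5$. Let $f$ be a general form of degree $e$, where $e=2$ if $\delta\ge3$ and $e=\tau+3$ otherwise.
\begin{itemize}
\item If $\delta\ge2$, let $X=X_1$ be general of type $\underline d$, and let $Y=X\cap V(f)$.
\item If $\delta=1$, let $G_1,\dots,G_{r-1},g$ be general, with $\deg g=d_r-e$. Let $X$, $X_1$ and $Y$ be defined by $G_1,\dots,G_{r-1}$ together with $fg$, $g$ and $f$, respectively.
\end{itemize}
In both cases $X$ has type $\underline d$. If $B$ is its ring, then $B/(f)$ and $B/(0:f)$ are the rings of the general complete intersections $Y$ and $X_1$. So there is an exact sequence
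\begin{equation}\label{residual}
0\to H\stackrel{f}{\longrightarrow}E_u(X)\to E_u(Y)\to0,\qquad E_{u-e}(X_1)\subset H\subset Z_{u-e}(X_1).
\end{equation}
\end{notation}

\begin{lemma}\label{numerics}
Proposition \ref{gap} applies to $Y$. The spaces $H$ and $E_u(Y)$ have dimension at least $3\rho^2$, and
\[
\mu_u(X_1)-\mu_{u-e}(X_1)\ge\tau,\qquad\mu_{u-e}(X_1)-\mu_{u-2e}(X_1)\ge13\rho^6 .
\]
\end{lemma}

\begin{proof}
The first assertion follows from the definition of $T$. Put $h=h_{X_1}$, so that $h(v)-h(v-1)\ge\binom{v+\delta-1}v$ for $v\ge0$. By (\ref{bounds}), the two differences are at least $h(t)-h(t+1-e)$ and $h(t-e)-h(t+1-2e)$. If $\delta\le2$, both are at least $\min\{e-1,t-e\}\ge\tau$. If $\delta\ge3$, then $t\ge2$, the first is at least $T$, and the second is at least
\[
\binom{t+\delta-3}{t-2}=\frac{t(t-1)\,T}{(\delta-1)(t+\delta-2)}\ge\frac T{m^2}.
\]
Finally, $\dim H\ge\rho\,h(t-e)\ge13\rho^7$ and $\dim E_u(Y)\ge\rho\,h_Y(t)\ge\rho\tau$.
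\end{proof}

\begin{remark}\label{perturb}
If $b+\epsilon b'+\cdots$ is a family of linear maps, then its generic rank is at least the rank of $b$ plus the rank of the map $\ker b\to\operatorname{coker}b$ induced by $b'$. For symmetric or alternating forms, the second term is the rank of $b'$ on the radical of $b$.
\end{remark}

\section{Minimal free resolution in odd socle degree}\label{sec-Gor}

\begin{notation}
Let $K_i(\underline d)=\bigwedge^i\big(\bigoplus_jR(-d_j)\big)$. As in \cite{MMN}, $F^{\le c}$ denotes the sum of the summands $R(-j)$ of a free module $F$ with $j\le c$. For $1\le i\le n$ put
\[
b_i=\dim E^{i-1}_{t+1}=\sum_{j\ge0}(-1)^j\left[\binom n{i+j}h_B(t-j)-\beta_{i+j,i+t}(B)\right].
\]
Put $a_0=0$ and, for $1\le i\le n$,
\[
a_i=\begin{cases}
b_i-b_{n+1-i}&\text{if }2i<n+1,\\
1&\text{if $2i=n+1$, $i$ is even and $b_i$ is odd,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{notation}

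\begin{theorem}\label{main}
Let $A$ be a general Gorenstein algebra of type $(\underline d;2t+1)$, with $r\le n-2$ and $d_r\le t$. Let $T$ be as in {\rm(\ref{T})}. Assume that $T\ge64^n$, or that $n$ is even and $T\ge n2^n$. Then $A$ is relatively compressed with respect to $\fa$, and its minimal free resolution is
\[
0\to R(-2t-1-n)\to F_{n-1}\to\dots\to F_1\to R\to A\to0,
\]
where
\begin{multline*}
F_i=K_i(\underline d)^{\le t+i}\oplus R(-t-i)^{a_i}\oplus R(-t-i-1)^{a_{n-i}}\\
\oplus\big(K_{n-i}(\underline d)^{\le t+n-i}\big)^\vee(-2t-1-n).
\end{multline*}
In particular, there are no ghost terms among the summands counted by the $a_i$, except for a single pair when $n\equiv3\pmod4$ and $b_{(n+1)/2}$ is odd.
\end{theorem}

We first translate the theorem into a statement about bilinear forms. For $r=0$ these forms are the Young flattenings of \cite{LO}; compare also \cite{kunte}. Let $u=t+1$ and $p+q=m$. For $\omega=\partial\alpha\in E^p_u$ and $\eta=\partial\beta\in E^q_u$, define
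\[
\omega\cdot\eta=\alpha\wedge\partial\beta=(-1)^p\partial\alpha\wedge\beta\in{\textstyle\bigwedge^n}V\otimes B_{2t+1}\cong B_{2t+1}.
\]
The two expressions agree because $\alpha\wedge\beta=0$, so the product is well defined. It satisfies $\eta\cdot\omega=(-1)^{pq}\omega\cdot\eta$. Its value at $P\in X$ is given by the perfect pairing of $\omega(P)\in\bigwedge^pV_P$ with $\eta(P)\in\bigwedge^qV_P$.

Each $\phi\in B_{2t+1}^*$ thus gives a bilinear form $\phi(\omega\cdot\eta)$ on $E^p_u\times E^q_u$. Its rank is lower semicontinuous in $(G_1,\dots,G_r,\phi)$. So in the next two propositions it is enough to give one example.

\begin{proposition}\label{nonsquare}
If $p<q$ and $T\ge n2^n$, then for general $(\fa,\phi)$ no nonzero element of $E^q_u$ is orthogonal to $E^p_u$.
\end{proposition}

\begin{proof}
Put $\rho=\rho_p=\rho_q\le2^{m-1}$. If $\delta\ge2$, then $\nu_u\ge\binom{t+\delta-1}t\ge T$. If $\delta=1$, then $\nu_u\ge d_r-2=T-2$. By Lemma \ref{slack}, $\mu^p_u-\mu^q_u\ge(T-2)/m\ge4\rho$. So there is an integer $s$ with $\mu^q_u+\rho\le s\le\mu^p_u-2\rho$. By Corollary \ref{window}, a set $\Gamma$ of $s$ general points is independent on $E^p_u$, and $E^q_u(-\Gamma)=0$. Let $\phi$ be the sum of the evaluations at these points.
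\end{proof}

\begin{proposition}\label{square}
Let $m=2p$ and $T\ge64^n$. For general $(\fa,\phi)$ the form on $E^p_u$ is nondegenerate if $p$ is even, and has corank at most one if $p$ is odd.
\end{proposition}

\begin{proof}
We use Notation \ref{horace} and put $\mu=\mu_u(Y)$.

{\em Step 1: the points on $X_1$.} By Lemma \ref{numerics} we can choose $s_1,s_2\ge0$ such that the numbers $D'=\dim E_u(Y)-\rho s_2$ and $D=\dim H-\rho s_1$ satisfy
\[
2\rho^2\le D'<2\rho^2+\rho,\qquad D'\le D<D'+\rho .
\]
Then $D\le3\rho^2$. By (\ref{homology}), also $s_2\ge\mu-2\rho-2\ge\mu-\rho^3$.

Let $\Gamma_1$ consist of $s_1$ general points of $X_1$. By Corollary \ref{window}, it is independent on $H$. The space $N=fH(-\Gamma_1)$ has dimension $D$ and has rank $\rho$ at a general point of $X_1$. Put $H'=E_u(X)(-\Gamma_1)$. From (\ref{residual}) we get an exact sequence
\[
0\to N\to H'\to E_u(Y)\to0 .
\]

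We claim that $\dim(H'\cdot\eta)\ge\tau$ for every nonzero $\eta\in N$. Indeed, $s_1+\tau\le\mu_u(X_1)-2\rho$ by Lemma \ref{numerics}. So for all $(Q_1,\dots,Q_\tau)$ in a dense open subset of $X_1^\tau$, the set $\Gamma_1\cup\{Q_1,\dots,Q_\tau\}$ is independent on $E_u(X_1)$, and hence on $E_u(X)$. Given $\eta$, choose such points with all $\eta(Q_i)\ne0$. Then the elements of $H'\cdot\eta$ take arbitrary values at the $Q_i$, which proves the claim.

{\em Step 2: the points on $Y$.} Let $N^2\subset B_{2t+1}$ be the span of the products of two elements of $N$. Its dimension is at most $9\rho^4$. The product on $H'\times N$ induces a linear map
\[
\Psi:E_u(Y)\otimes N\longrightarrow B_{2t+1}/N^2 .
\]
Regard $W=\ker\Psi$ as a subspace of $\cE\otimes N$, where $\cE$ is formed on $Y$. For every nonzero $K$-subspace $\cF\subset\cE\otimes N$ we have
\[
\dim(W\cap\cF)\le\mu\dim_K\cF-12\rho^6 .
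\]
If $\cF$ is not constant, this follows from Proposition \ref{gap}. If $\cF=\cE\otimes N'$, then by the claim $\Psi$ has rank at least $\tau-9\rho^4\ge12\rho^6$ on $E_u(Y)\otimes N'$, and it follows again.

Since $\dim_K(\cE\otimes N)\le3\rho^3$, Lemma \ref{stat}(a) applies with $c=\mu-4\rho^3$. So $W(-\Gamma_2)=0$ for a set $\Gamma_2$ of $s_2$ general points of $Y$. In other words, if $L=E_u(Y)(-\Gamma_2)$, then
\begin{equation}\label{injective}
\Psi\text{ is injective on }L\otimes N .
\end{equation}
By Corollary \ref{window}, $\Gamma_2$ is independent on $E_u(Y)$, so $\dim L=D'$.

{\em Step 3: the linear form.} The set $\Gamma=\Gamma_1\cup\Gamma_2$ is independent on $E_u(X)$. Let $\phi_0$ be the sum of the evaluations at its points. The radical of the form defined by $\phi_0$ is
\[
U=E_u(X)(-\Gamma)=\tilde L\oplus N,
\]
where $\tilde L$ is a lift of $L$.

Let $\phi_1$ be the evaluation at a general point of $X_1$. Its form on $N$ has rank $\rho>D-D'$. Hence there is a subspace $N_0\subset N$ of dimension $D-D'$ on which this form is nondegenerate if $p$ is even, and has corank at most one if $p$ is odd.

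By (\ref{injective}), every pairing $\tilde L\times N\to k$ is induced by a linear form on $B_{2t+1}$ that vanishes on $N^2$. Choose such a form $\phi_2$ inducing a perfect pairing between $\tilde L$ and $N/N_0$. The radical of $\phi_2$ on $U$ is then exactly $N_0$. By Remark \ref{perturb}, applied twice, $\phi=\phi_0+\epsilon(\phi_2+\epsilon'\phi_1)$ has the required rank for general $\epsilon$ and $\epsilon'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $p=0$ our product is the multiplication $B_{t+1}\times B_t\to B_{2t+1}$. So Proposition \ref{nonsquare} gives $A_t=B_t$. Since $B$ has positive depth, $A_j=B_j$ for all $j\le t$. By duality $A$ is relatively compressed.

Computing with the Koszul complex, we get $\beta_{i,i+j}(A)=\beta_{i,i+j}(B)$ for $j<t$. For $j=t$ we get an exact sequence
\begin{equation}\label{tor}
0\to\Tor_i^R(B,k)_{i+t}\to\Tor_i^R(A,k)_{i+t}\stackrel{\partial}{\longrightarrow}E^{i-1}_{t+1}\to{\textstyle\bigwedge^{i-1}}V\otimes A_{t+1}.
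\end{equation}
An element $\omega$ lies in the kernel of the last map if and only if $\phi(\omega\wedge\beta)=0$ for all $\beta\in\bigwedge^{n-i+1}V\otimes B_t$. So this kernel is the left kernel of the form on $E^{i-1}_{t+1}\times E^{n-i}_{t+1}$.

If $2i\ne n+1$, the kernel has dimension $a_i$ by Proposition \ref{nonsquare}. If $2i=n+1$, the same holds by Proposition \ref{square}, because for even $i$ the form is alternating and has even rank. This determines $\beta_{i,i+j}(A)$ for all $j\le t$. The other Betti numbers follow from the self-duality of the resolution.
\end{proof}

\begin{corollary}\label{compressed}
There is an absolute constant $c_0$ such that, for all $n\ge3$ and $t\ge c_0n$, a general compressed Gorenstein algebra of socle degree $2t+1$ has a minimal free resolution with
\[
F_i=R(-t-i)^{a_i}\oplus R(-t-i-1)^{a_{n-i}},\qquad\text{where }\ b_i=\binom{t+i-1}{i-1}\binom{t+n}{t+i}.
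\]
For large $n$ it is enough that $t\ge24n$, and for large even $n$ it is enough that $t\ge n/3$.
\end{corollary}

\begin{proof}
Here $b_i$ is the dimension of a hook Schur module. For $n\ge4$ we have $T=\binom{t+n-3}{n-3}\ge(t/(n-3))^{n-3}$, and for $n=3$ we have $T=t$. This gives $c_0$. The last assertions follow from Stirling's formula, since $25^{25}/24^{24}>64$ and $(4^4/3^3)^{1/3}>2$.
\end{proof}

\begin{example}
Let $r=0$, and let $t$ be as in Corollary \ref{compressed}. For $n=5$ the resolution is pure:
\begin{multline*}
0\to R(-2t-6)\to R(-t-5)^{a_1}\to R(-t-4)^{a_2}\\
\to R(-t-2)^{a_2}\to R(-t-1)^{a_1}\to R\to A\to0,
\end{multline*}
with $a_1=\binom{t+4}3$ and $a_2=(t+1)(t+3)(t+5)/3$. For $n=7$ the number $b_4=\binom{t+3}3\binom{t+7}3$ is odd exactly when $4$ divides $t$. In that case $F_3$ and $F_4$ share one summand $R(-t-4)$. Otherwise the resolution is pure.
\end{example}

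\begin{remark}
Proposition 3.18 of \cite{MMN} is proved there for even $n$, and the odd case is left to the reader. In the odd case its statement needs the parity correction of Theorem \ref{main}. This is already visible for $n=3$, $r=0$ and $t$ even.
\end{remark}

\section{Applications to general points and to ideals of general forms}\label{sec-App}

Musta\c t\v a's Minimal Resolution Conjecture \cite{mustata} predicts the Betti numbers of a large general set of points on a projective variety. For $\PP^m$ it was proved for sufficiently many points by Hirschowitz and Simpson \cite{HS}, although it can fail for few points \cite{EPSW}. For surfaces in $\PP^3$ it is known for smooth quadrics, smooth cubics and general quartics; see \cite{BMMN} and its references. Our method gives the following.

\begin{theorem}\label{mrc}
Let $d_r\le t$, $\delta\ge2$ and $T\ge64^n$. Let $X\subset\PP^m$ be a general complete intersection of type $\underline d$, and let $\Gamma\subset X$ be a set of $s$ general points, where $h_X(t)\le s\le h_X(t+1)$. Then $\beta_{i,i+j}(R/I_\Gamma)$ equals $\beta_{i,i+j}(B)$ for $j<t$, it vanishes for $j>t+1$, and
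\begin{align*}
\beta_{i+1,i+1+t}(R/I_\Gamma)&=\beta_{i+1,i+1+t}(B)+\max\{0,\ b_{i+1}-s\rho_i\},\\
\beta_{i,i+1+t}(R/I_\Gamma)&=\max\{0,\ s\rho_i-b_{i+1}\}
\end{align*}
for $0\le i\le m$.
\end{theorem}

\begin{proof}
The ring of $\Gamma$ agrees with $B$ in degrees at most $t$, and is $k^s$ in each higher degree. By the Koszul complex, as in (\ref{tor}), it suffices to show that
\[
E^p_u(X)\to\bigoplus_{P\in\Gamma}{\textstyle\bigwedge^p}V_P,\qquad u=t+1,
\]
has maximal rank for every $p$ and every $s$. This is clear if $\rho_p=1$. Otherwise we use Notation \ref{horace}, with $X_1=X$, and we may assume that $|\dim E_u(X)-\rho s|<\rho$. Put $\mu=\mu_u(Y)$.

Choose $s_2$ with $2\rho^2+\rho\le\rho s_2-\dim E_u(Y)<2\rho^2+2\rho$, and put $s_1=s-s_2$. Then $\mu+\rho\le s_2\le\mu+\rho^3$, and $D=\dim H-\rho s_1$ lies between $2\rho^2$ and $3\rho^2$. Take $s_1$ general points $\Gamma_1\subset X$ and then $s_2$ general points $\Gamma_2\subset Y$. By Corollary \ref{window}, evaluation at $\Gamma_1\cup\Gamma_2$ has kernel $fN$, where $N=H(-\Gamma_1)$ has dimension $D$. Its cokernel is
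\[
C=\Big(\bigoplus_{P\in\Gamma_2}{\textstyle\bigwedge^p}V_P\Big)\Big/E_u(Y).
\]

Move each $P\in\Gamma_2$ in $X$ so that $f$ takes the value $c_P\epsilon$ to first order, with $c_P\in k$ arbitrary. The induced map from the kernel to the cokernel sends $f\eta$ to the class of $(c_P\eta(P))_P$. By Remark \ref{perturb}, it suffices to show that every element of $\Hom(N,C)$ arises in this way. Let $\iota\in Z_{u-e}(Y)\otimes N^*$ be the restriction map from $N$ to $Y$. What we must show is that $\Gamma_2$ is independent on the image $W$ of $E_u(Y)\otimes N^*$ in $(\cE\otimes N^*)/K\iota$.

By Lemma \ref{numerics}, $s_1\ge\mu_{u-e}(X)-3\rho-1\ge\mu_{u-2e}(X)+\rho$. So $Z_{u-2e}(X)(-\Gamma_1)=0$, and therefore the restriction map $\iota$ is injective. It follows that no proper $K$-subspace $\cF\subset\cE\otimes N^*$ containing $\iota$ is constant. By Proposition \ref{gap} and (\ref{homology}), the image of $W$ modulo such an $\cF$ has dimension at least
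\[
D(\rho\mu-\rho)-\mu\dim_K\cF+12\rho^6\ge(\mu+4\rho^3-1)\codim_K\cF,
\]
since $\rho D\le3\rho^3$. Lemma \ref{stat}(b) now shows that any number of general points up to $\mu+\rho^3$ is independent on $W$.
\end{proof}

When $t$ exceeds the regularity of $X$, these are the Betti numbers predicted by Musta\c t\v a. For $r=0$ we recover the theorem of \cite{HS} with a simply exponential bound: for large $n$, any $s\ge67^n$ will do, because $\binom{25n}n<67^n$.

We turn to ideals of $n+1$ general forms. Theorem 5.2 of \cite{MMN} treats the case in which the linked Gorenstein algebra has even socle degree. In odd socle degree and for $n\ge5$, the result of \cite{MM} requires $n$ even and $r=0$.

\begin{theorem}\label{aci}
Let $n\ge4$, and let $I=(G_1,\dots,G_{n+1})$ be generated by general forms of degrees $2\le d_1\le\dots\le d_{n+1}$, where
\[
d_1+\dots+d_n-d_{n+1}-n=2t+1>0 .
\]
Let $r$ be the number of $i\le n$ with $d_i\le t$. Assume that $(d_1,\dots,d_r;2t+1)$ satisfies the hypotheses of Theorem \ref{main}, that $d_{r+1}>t+1$, and that no subsequence of $d_1-1,\dots,d_n-1$ has sum $t+1$. Put $\sigma=t+d_{n+1}$. Then for $1\le i\le n$ the $i$-th module in the minimal free resolution of $R/I$ is
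\[
K_i(d_1,\dots,d_{n+1})^{\le\sigma+i-1}\oplus R(-\sigma-i+1)^{a_{i-1}}\oplus R(-\sigma-i)^{a_{n+1-i}} .
\]
\end{theorem}

\begin{proof}
The ideal of the algebra in Theorem \ref{main} is generated in degrees at most $t+1$. So it contains a complete intersection $J$ of type $(d_1,\dots,d_n)$ extending $\fa$. By duality in $R/J$, it has the form $J:G_{n+1}$ with $\deg G_{n+1}=d_{n+1}$. The rank conditions in Propositions \ref{nonsquare} and \ref{square} are open. Hence for general $G_1,\dots,G_{n+1}$ and $J=(G_1,\dots,G_n)$, the algebra $A=R/(J:G_{n+1})$ has the resolution of Theorem \ref{main}.

Call $\bigoplus_i\Tor^R_i(-,k)_{i+j}$ the $j$-th row, and consider the map on Tor induced by $R/J\to A$. The rows $j\le t$ of $R/J$ are those of $B$, so the map is injective on them by (\ref{tor}). Row $t+1$ of $R/J$ is zero by hypothesis.

The map is zero on the rows $j\ge t+2$. Indeed, $\Tor^R(A,k)$ is a Poincar\'e duality algebra \cite{AG}, in which these rows are dual to the rows $j\le t-1$. The latter come from $R/J$, and $\Tor_n^R(R/J,k)$ vanishes in degree $n+2t+1$. So the image of a row $j\ge t+2$ pairs to zero with everything.

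In the exact sequence
\[
0\to A(-d_{n+1})\to R/J\to R/I\to0
\]
the first map is dual to $R/J\to A$. So on Tor its image consists exactly of the rows $j>\sigma$ of $R/J$, and row $\sigma$ of $R/J$ is zero. Its cokernel in homological degree $i$ therefore corresponds to $K_i(d_1,\dots,d_n)^{\le\sigma+i-1}$. Its kernel in homological degree $i-1$ corresponds to the first three summands of $F_{i-1}$, twisted by $-d_{n+1}$. The long exact sequence gives the result.
\end{proof}

\begin{remark}\label{open}
The natural complete statement for $r=0$ is that Corollary \ref{compressed} holds for every $t\ge1$, at least in characteristic zero. We have neither proved nor disproved it. For each $n$, finitely many values $2\le t<c_0n$ remain. Our argument cannot reach $t=o(n)$, because (\ref{injective}) requires $\dim B_{2t+1}\ge4\rho^4$.

We have also not treated $r=n-1$ or $r=n$, where the general points are not available. For $r=n-1$ further ghost terms can occur (\cite{MMN}, Example 3.10). In particular, the question at the end of \cite{MMN}, about $n+1$ general forms of equal degree, is not settled here.
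\end{remark}

\begin{thebibliography}{99}

\bibitem{adlandsvik} B.\ \AA dlandsvik, {\em Varieties with an extremal number of degenerate higher secant varieties}, J.\ Reine Angew.\ Math.\ {\bf 392} (1988).

\bibitem{AH} J.\ Alexander and A.\ Hirschowitz, {\em An asymptotic vanishing theorem for generic unions of multiple points}, Invent.\ Math.\ {\bf 140} (2000).

\bibitem{AG} L.\ Avramov and E.\ Golod, {\em Homology algebra of the Koszul complex of a local Gorenstein ring}, Math.\ Notes {\bf 9} (1971).

\bibitem{BC} A.\ Taveira Blomenhofer and A.\ Casarotti, {\em Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

\bibitem{boij} M.\ Boij, {\em Betti numbers of compressed level algebras}, J.\ Pure Appl.\ Algebra {\bf 134} (1999), 111--131.

\bibitem{BDDR} M.\ Boij, E.\ De Negri, A.\ De Stefani and M.\ E.\ Rossi, {\em On the rate of generic Gorenstein $K$-algebras}, arXiv:2304.14842.

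\bibitem{BMMN} M.\ Boij, J.\ Migliore, R.\ M.\ Mir\'o-Roig and U.\ Nagel, {\em The Minimal Resolution Conjecture on a general quartic surface in $\PP^3$}, arXiv:1707.05646.

\bibitem{dannetun} E.\ Dannetun, {\em Betti numbers of ideals generated by $n+1$ powers of general linear forms}, arXiv:2602.19978.

\bibitem{quadrics} R.\ Diethorn, S.\ G\"unt\"urk\"un, A.\ Hardesty, P.\ Mete, L.\ \c Sega, A.\ Sobieska and O.\ Veliche, {\em Homological properties of rings defined by $n+1$ general quadrics in $n$ variables}, arXiv:2602.09939.

\bibitem{EPSW} D.\ Eisenbud, S.\ Popescu, F.-O.\ Schreyer and C.\ Walter, {\em Exterior algebra methods for the Minimal Resolution Conjecture}, Duke Math.\ J.\ {\bf 112} (2002).

\bibitem{HS} A.\ Hirschowitz and C.\ Simpson, {\em La r\'esolution minimale de l'id\'eal d'un arrangement g\'en\'eral d'un grand nombre de points dans $\PP^n$}, Invent.\ Math.\ {\bf 126} (1996).

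\bibitem{kunte} M.\ Kunte, {\em Gorenstein modules of finite length}, Math.\ Nachr.\ {\bf 284} (2011).

\bibitem{LO} J.\ M.\ Landsberg and G.\ Ottaviani, {\em Equations for secant varieties of Veronese and other varieties}, Ann.\ Mat.\ Pura Appl.\ {\bf 192} (2013).

\bibitem{MM} J.\ Migliore and R.\ M.\ Mir\'o-Roig, {\em On the minimal free resolution of $n+1$ general forms}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 355} (2003), 1--36.

\bibitem{MMN} J.\ Migliore, R.\ M.\ Mir\'o-Roig and U.\ Nagel, {\em Minimal resolution of relatively compressed level algebras}, J.\ Algebra {\bf 284} (2005), 333--370. Numbering as in arXiv:math/0403045.

\bibitem{mustata} M.\ Musta\c t\v a, {\em Graded Betti numbers of general finite subsets of points on projective varieties}, Le Matematiche {\bf 53} (1998).

\bibitem{nenashev} G.\ Nenashev, {\em A note on Fr\"oberg's conjecture for forms of equal degrees}, C.\ R.\ Math.\ Acad.\ Sci.\ Paris {\bf 355} (2017).

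\bibitem{voisin} C.\ Voisin, {\em Green's generic syzygy conjecture for curves of even genus lying on a $K3$ surface}, J.\ Eur.\ Math.\ Soc.\ {\bf 4} (2002); {\em Green's canonical syzygy conjecture for generic curves of odd genus}, Compos.\ Math.\ {\bf 141} (2005).

\end{thebibliography}

\end{document}
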